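\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\var}{var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\MST}{\mathrm{MST}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Random tours with high powers of the edge lengths]{On the Beardwood--Halton--Hammersley theorem for power-weighted edges when the exponent is at least the dimension}
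\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the travelling salesman tour, the minimal matching and the minimal spanning tree on $n$ independent random points of $\R^d$, $d\geq2$, when an edge $e$ costs $|e|^p$. The classical limit theory covers $p\leq d$. For $p>d$, the existence of a limit for tours and matchings has remained open even for uniform points in a cube. We show that for every $p\geq d$ and for each of the three problems, the optimal cost divided by $n^{1-p/d}$ converges almost surely to $\beta\int f^{1-p/d}$, where $\beta$ is a finite positive constant and $f$ is the density of the absolutely continuous part of the law. We assume only that the law is carried by a connected Lipschitz region on which $f$ is positive almost everywhere. Thus the limit is finite exactly when the integral is, and in that case all moments converge as well. No uniform lower bound on $f$ is needed, which is new for the minimal spanning tree too.
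\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq2$ and a real number $p\geq d$, and put
$$
s:=\frac pd-1\geq0.
$$
Let $X_1,X_2,\dots$ be independent random points of $\R^d$ with common law $\mu$, and let $\X_n:=\{X_1,\dots,X_n\}$. The density of the absolutely continuous part of $\mu$ is denoted by $f$. Since $\mu$ may have atoms, finite point sets are always understood with multiplicities.

We write $\vol$ for Lebesgue measure and $B(x,r)$ for an open Euclidean ball. Unless stated otherwise, a cube is a translate of $[0,\ell)^d$, and $\I:=[0,1)^d$. The Poisson process of intensity $\lambda\geq0$ on $\I$ is denoted by $\Pi_\lambda$. For a graph $G$ whose vertices are points of $\R^d$, we set
$$
\cost(G):=\sum_{xy\in G}|x-y|^p,
$$
where the sum runs over the edges of $G$.

\begin{dfn}
For a finite set $\X\subset\R^d$, let $\TSP(\X)$ be the least cost of a cycle through all the points of $\X$. Let $\MM(\X)$ be the least cost of a matching that misses at most one point, and let $\MST(\X)$ be the least cost of a spanning tree. The letter $L$ stands for any one of these three functionals.
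\end{dfn}

Our subject is the behavior of $L(\X_n)$ for large $n$. The theory starts with Beardwood, Halton and Hammersley \cite{BHH}, who treated the tour with exponent $1$. Steele \cite{Steele81,Steele88} and Redmond and Yukich \cite{RY94,RY96} turned their result into a general method. For exponents $1\leq p<d$ and compactly supported laws, it gives
\begin{equation}\label{BHH}
\lim_{n\to\infty}\frac{L(\X_n)}{n^{1-p/d}}=\beta\int f^{1-p/d}\qquad\text{almost surely},
\end{equation}
with a constant $\beta$ that depends only on $L$, $d$ and $p$. The critical exponent $p=d$ was treated by Aldous and Steele \cite{AS} for the spanning tree, and by Yukich \cite{Yukich95} for the tour. This theory is collected in the monograph \cite{Yukich98}, which leaves tours and matchings with $p>d$ open.

For the spanning tree, Yukich \cite{Yukich00} later reached all exponents when the density is bounded away from zero; see also Penrose and Yukich \cite{PY}. The minimal spanning tree is given by a greedy rule and does not depend on $p$, and neither fact has an analogue for tours or matchings. For planar tours with arbitrary exponents, Ganesan \cite{Ganesan} obtains bounds of the expected order. The limit theorems of Goldman and Trevisan \cite{GT} for bipartite tours again assume $p<d$. To the best of our knowledge, \eqref{BHH} has not been proved for $\TSP$ or $\MM$ for any $p>d$, even when $\mu$ is uniform on a cube. For the algorithmic side of the power-weighted problem, see \cite{dB}.

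The obstacle is easy to describe. When $p>d$, the optimal cost has order $n^{-s}$ and tends to zero, so a single edge of macroscopic length costs more than the whole solution. The usual way of joining the solutions of subproblems therefore produces errors that exceed the main term. Moreover, a sparse set of points is more expensive than a dense one, so a set cannot be neglected on the grounds that it contains few points.

We prove \eqref{BHH} for all $p\geq d$ and for all three functionals. The next two properties describe our setting.

\medskip\noindent
\textbf{Property $\mathfrak{P}_0$ (Region): }The law $\mu$ is carried by a connected set $D\subset\R^d$ that is a finite union of bi-Lipschitz images of $[0,1]^d$.

Convex bodies and closures of bounded connected Lipschitz domains are sets of this kind. Such a set is compact, and its boundary is Lebesgue null by invariance of domain. There is also a constant $c>0$ such that
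\begin{equation}\label{thick}
\vol\bigl(D\cap B(x,r)\bigr)\geq c\,r^d\qquad\text{for all }x\in D,\ 0<r\leq\diam D.
\end{equation}

\medskip\noindent
\textbf{Property $\mathfrak{P}_1$ (Positivity): }We have $f>0$ almost everywhere on $D$.

\medskip
The third property will turn out to be equivalent to the finiteness of the limit.

\medskip\noindent
\textbf{Property $\mathfrak{P}_2$ (Integrability): }The integral $I:=\int_Df^{-s}$ is finite.

\begin{remark}
Some connectivity is necessary. If $\mu$ is uniform on two balls at positive distance, then $\TSP(\X_n)$ and $\MST(\X_n)$ stay bounded away from zero. So for $p>d$ they are not of order $n^{-s}$, although $f^{-s}$ is integrable over the support.
\end{remark}

\begin{remark}
The density may be unbounded, discontinuous and arbitrarily close to zero, and $\mu$ may have any singular part. For example, a density proportional to $|x|^a$ on the unit ball, with $a>0$, satisfies $\mathfrak{P}_2$ if and only if $a(p-d)<d^2$.
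\end{remark}

The results are stated in Section \ref{Main}. Section \ref{Rooted} defines the constant $\beta$, and Section \ref{Lower} proves the lower bound. Section \ref{Holes} controls the holes of the sample. Section \ref{Upper} contains the deterministic gluing inequality on which the upper bound rests, and Section \ref{Limit} completes the proofs. Three combinatorial lemmas are placed in the Appendix. Throughout, $C$ denotes a constant that depends only on $d$, $p$ and $D$, and that may change from line to line.

\section{Main Results}\label{Main}

In all the statements, $\beta=\beta(L,d,p)\in(0,+\infty)$ is the constant defined by \eqref{beta} below.

\begin{thm}\label{main}
Let $d\geq2$ and $p\geq d$, and let $L$ be $\TSP$, $\MM$ or $\MST$. If Properties $\mathfrak{P}_0$ and $\mathfrak{P}_1$ hold, then almost surely
$$
\lim_{n\to\infty}\frac{L(\X_n)}{n^{1-p/d}}=\beta\int_Df(x)^{1-p/d}\,\mathrm{d}x\ \in(0,+\infty].
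$$
In particular, the limit is finite if and only if $\mathfrak{P}_2$ holds. In that case the convergence also takes place in $\mathrm{L}^q$ for every $1\leq q<\infty$.
\end{thm}
\begin{proof}
See Section \ref{Limit}.
\end{proof}

One half of this theorem needs no assumption on the law.

\begin{thm}\label{lower}
For every probability measure $\mu$ on $\R^d$, almost surely
$$
\liminf_{n\to\infty}n^sL(\X_n)\geq\beta\int_{\{f>0\}}f^{-s}.
$$
\end{thm}
\begin{proof}
See Section \ref{Lower}.
\end{proof}

The convergence of moments comes from a maximal inequality, whose constant does not depend on $\mu$.

\begin{thm}\label{maximal}
Under $\mathfrak{P}_0$, $\mathfrak{P}_1$ and $\mathfrak{P}_2$, for every $q\geq1$ we have
$$
\Bigl\|\sup_{n\geq3}n^sL(\X_n)\Bigr\|_{\mathrm{L}^q}\leq C\,q^s\int_Df^{-s}.
$$
\end{thm}
\begin{proof}
See Section \ref{Upper}.
\end{proof}

We can also say where the cost is incurred. Choose any optimal graph for $L(\X_n)$. Let $\kappa_n$ be the measure that spreads the mass $n^s|x-y|^p$ uniformly over the segment $[x,y]$, for each edge $xy$ of this graph.

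\begin{cor}\label{local}
Under $\mathfrak{P}_0$, $\mathfrak{P}_1$ and $\mathfrak{P}_2$, almost surely $\kappa_n$ converges weakly to the measure with density $\beta f^{-s}$ on $D$.
\end{cor}
\begin{proof}
See Section \ref{Limit}.
\end{proof}

\section{Rooted graphs and the limiting constant}\label{Rooted}

We use the boundary functionals of Redmond and Yukich \cite{RY94,RY96}, in the following form.

\begin{dfn}
Let $Q$ be a cube. A \emph{stub} at $x\in Q$ is a shortest segment from $x$ to $\partial Q$, and its cost is $\dist(x,\partial Q)^p$. A \emph{rooted graph} in $Q$ is a graph on $\X\cap Q$ together with some stubs, subject to the following condition, in which each stub adds one to the degree of its point.
\begin{itemize}
\item For $L=\TSP$, every point has degree two and there is no cycle.
\item For $L=\MM$, every point has degree one.
\item For $L=\MST$, every connected component carries a stub.
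\end{itemize}
The least total cost of a rooted graph is denoted by $R(\X,Q)$. It is zero if $\X\cap Q$ is empty.
\end{dfn}

A path through all the points gives a rooted graph if we add stubs at its two ends. For $\MM$ we keep every second edge of the path and add at most one stub. So Lemma \ref{peano} shows that for every cube $Q$ of side $\ell$ and every $\X$,
\begin{equation}\label{bounded}
R(\X,Q)\leq C\ell^p.
\end{equation}

The \emph{restriction} of a graph to a cube $Q'$ keeps the edges that have both ends in $Q'$. Every other edge or stub at a point of $Q'$ is replaced by a stub to $\partial Q'$. If $x$ and $y$ lie in disjoint cubes $Q'$ and $Q''$, then $\dist(x,\partial Q')+\dist(y,\partial Q'')\leq|x-y|$. Hence the two stubs together cost no more than the edge $xy$. The restriction of a rooted graph to a subcube is again rooted. Therefore
\begin{equation}\label{super}
R(\X,Q)\geq\sum_iR(\X,Q_i)\qquad\text{for disjoint cubes }Q_i\subset Q.
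\end{equation}

Define
\begin{equation}\label{beta}
b(\lambda):=\lambda^s\,\E R(\Pi_\lambda,\I)\qquad\text{and}\qquad\beta:=\sup_{\lambda>0}b(\lambda).
\end{equation}
Clearly $\beta>0$. Its finiteness is proved in Section \ref{Limit} and is not used before then.

\begin{lem}\label{fekete}
We have $b(\lambda)\to\beta$ as $\lambda\to\infty$.
\end{lem}
\begin{proof}
By scaling, the mean of $R$ for a Poisson process of unit intensity in a cube of side $u$ is $u^db(u^d)$. So \eqref{super} gives $v^db(v^d)\geq\lfloor v/u\rfloor^du^db(u^d)$. Divide by $v^d$, let $v\to\infty$, and take the supremum over $u$.
\end{proof}

\section{Lower bound}\label{Lower}

Fix $t>0$, and consider the grid of cubes of side $\ell_n:=(t/n)^{1/d}$. For $x\in\R^d$, let $Q_n(x)$ be the grid cube that contains $x$. Let $\X_n^x\subset\I$ be the image of $\X_n\cap Q_n(x)$ under the translation and dilation that map $Q_n(x)$ onto $\I$.

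\begin{lem}\label{average}
Let $K\subset\R^d$ be compact, and let $\psi$ be a bounded measurable function of finite subsets of $\I$. Then almost surely
$$
\int_K\psi(\X_n^x)\,\mathrm{d}x\longrightarrow\int_K\E\psi(\Pi_{tf(x)})\,\mathrm{d}x.
$$
\end{lem}
\begin{proof}
By the Lebesgue differentiation theorem, for almost every $x$ the signed measure $\mu-f(x)\vol$ has total variation $o(1/n)$ on $Q_n(x)$. Fix such a point $x$. The law of $\X_n\cap Q_n(x)$ is within total variation distance $n\mu(Q_n(x))^2=o(1)$ of the Poisson process of intensity $n\mu$ on $Q_n(x)$. The latter is within $o(1)$ of the Poisson process of intensity $nf(x)$ on the same cube. Hence $\E\psi(\X_n^x)\to\E\psi(\Pi_{tf(x)})$, and the means of the integrals converge by bounded convergence.

Moving one sample point affects at most two cubes, so it changes the integral by at most $4\|\psi\|_\infty t/n$. By the bounded differences inequality \cite{McDiarmid}, a deviation from the mean of any fixed size has probability exponentially small in $n$. The Borel--Cantelli lemma finishes the proof.
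\end{proof}

By \eqref{bounded}, the lemma applies to $\psi=R(\cdot,\I)$. For every grid cube $Q$, scaling gives
\begin{equation}\label{scaling}
n^sR(\X_n,Q)=t^s\int_QR(\X_n^x,\I)\,\mathrm{d}x,
\end{equation}
and the lemma says that almost surely
\begin{equation}\label{rootedlimit}
t^s\int_KR(\X_n^x,\I)\,\mathrm{d}x\longrightarrow\int_{K\cap\{f>0\}}f(x)^{-s}\,b\bigl(tf(x)\bigr)\,\mathrm{d}x.
\end{equation}

\begin{proof}[Proof of Theorem \ref{lower}]
We show that almost surely, for every open set $W$,
\begin{equation}\label{open}
\liminf_{n\to\infty}\kappa_n(W)\geq\beta\int_{W\cap\{f>0\}}f^{-s}.
\end{equation}
The theorem is the case $W=\R^d$.

The restriction of the optimal graph to a grid cube $Q$ is a rooted graph, with at most one exception. The exception is a cube that contains the whole sample or, for $\MM$, the unmatched point. An edge that leaves $Q$ from a point $x$ has at least $\dist(x,\partial Q)$ of its length inside $Q$, so it contributes at least $n^s\dist(x,\partial Q)^p$ to $\kappa_n(Q)$. Therefore $\kappa_n(Q)\geq n^sR(\X_n,Q)$ for every non-exceptional cube. For the exceptional cube, \eqref{bounded} gives $n^sR(\X_n,Q)\leq Ct^{p/d}/n$.

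Let $K\subset W$ be a finite union of closed dyadic cubes. For large $n$, every grid cube that meets $K$ lies in $W$. By \eqref{scaling}, the left side of \eqref{open} is then at least the right side of \eqref{rootedlimit}. Almost surely, this holds for all such sets $K$ and all integers $t$ at once. Let $t\to\infty$, using Lemma \ref{fekete} and Fatou's lemma, and then let $K$ increase to $W$.
\end{proof}

\section{The holes of the sample}\label{Holes}

The errors in the upper bound will be integrals, over random sets of small volume, of the function
$$
h_n(x):=n^s\dist(x,\X_n)^{p-d}.
$$
For $p=d$ we take $h_n=1$.

\begin{prop}\label{UI}
Assume $\mathfrak{P}_0$, $\mathfrak{P}_1$ and $\mathfrak{P}_2$, and define
$$
\omega(\varepsilon):=\sup_{n\geq1}\ \sup\Bigl\{\int_Ah_n\;:\;A\subset D,\ \vol(A)\leq\varepsilon\Bigr\}.
$$
Then almost surely $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. Moreover, $\|\sup_n\int_Dh_n\|_{\mathrm{L}^q}\leq Cq^sI$ for every $q\geq1$.
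\end{prop}

\begin{proof}
We may assume that $s>0$.

\medskip\noindent
\textbf{Step 1: }We reduce the problem to dyadic cubes and dyadic times. Since $h_n\leq2^sh_{2^k}$ for $2^k\leq n<2^{k+1}$, it is enough to consider $n=2^k$. It is also enough to work on one of the bi-Lipschitz pieces $\Phi([0,1]^d)$ of $D$.

Put $\nu(E):=\mu(\Phi(E))$ for $E\subset\I$. The density $\phi$ of the absolutely continuous part of $\nu$ is comparable to $f\circ\Phi$, so
$$
J:=\int_\I\phi^{-s}\leq CI.
$$
Call a set $E\subset\I$ \emph{$k$-empty} if $\Phi(E)$ contains no point of $\X_{2^k}$. All but finitely many $x\in\I$ lie in a maximal $k$-empty dyadic subcube $P_k(x)$ of $\I$. Either this cube is $\I$ itself, or its parent is not $k$-empty. In both cases
\begin{equation}\label{todyadic}
h_{2^k}(\Phi(x))\leq C\bigl(2^k\vol P_k(x)\bigr)^s.
\end{equation}

\medskip\noindent
\textbf{Step 2: }For dyadic cubes $P\subset\I$, define
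$$
a(P):=\Bigl(\frac{\vol P}{\nu(P)}\Bigr)^s,\qquad w(P):=a(P)\vol P,\qquad g(x):=\sup_{P\ni x}a(P).
$$
By Jensen's inequality, $a(P)^{1/2}$ is at most the average of $\phi^{-s/2}$ over $P$. Doob's $\mathrm{L}^2$ maximal inequality therefore gives $\int g\leq4J$. This is a dyadic form of the estimate for the minimal function in \cite{CN}. In particular, the weights $w(P)$ of any family of disjoint dyadic cubes add up to at most $4J$.

We claim that the squares of the weights are summable over all dyadic cubes. For $i\in\mathbb{Z}$, let $v_i:=\vol\{g>2^i\}$. A cube with $2^i<a(P)\leq2^{i+1}$ is contained in $\{g>2^i\}$. The cubes of volume $2^{-md}$ in this set have $\sum(\vol P)^2\leq2^{-md}v_i$, and there are none unless $2^{-md}\leq v_i$. Summing over $m$ gives at most $2v_i^2$. Since $\sum_i2^iv_i\leq2\int g$, we obtain
\begin{equation}\label{squares}
\sum_Pw(P)^2\leq8\sum_i(2^iv_i)^2\leq512\,J^2.
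\end{equation}

\medskip\noindent
\textbf{Step 3: }For $m\in\mathbb{Z}$, consider the dyadic cubes with $2^{-m}<\nu(P)\leq2^{1-m}$. None of them can contain two disjoint ones. So they split into chains of nested cubes, and cubes from different chains are disjoint. Let $\Gamma_m$ be the set of these chains. For $\gamma\in\Gamma_m$, put
$$
w_\gamma:=\sup_{P\in\gamma}w(P)\qquad\text{and}\qquad K_\gamma:=\bigcap_{P\in\gamma}P.
$$
Then $\nu(K_\gamma)\geq2^{-m}$ and $\sum_{\gamma\in\Gamma_m}w_\gamma\leq4J$. For integers $j,k\geq0$, define
$$
V_{j,k}:=\sum_{\gamma\in\Gamma_{k-j}}w_\gamma\,\mathbf{1}\{K_\gamma\text{ is $k$-empty}\}\qquad\text{and}\qquad V_j:=\sup_kV_{j,k}\leq4J.
$$
Each event in this sum has probability at most $e^{-2^j}$. The events are pairwise negatively correlated, because the sets $K_\gamma$ are disjoint and $1-u-v\leq(1-u)(1-v)$ for $u,v\geq0$. Every dyadic cube belongs to exactly one chain. Hence \eqref{squares} gives
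$$
\E V_{j,k}\leq4Je^{-2^j}\qquad\text{and}\qquad\sum_k\var(V_{j,k})\leq512\,J^2e^{-2^j}.
$$
It follows that
$$
\E V_j\leq\sup_k\E V_{j,k}+\Bigl(\sum_k\var(V_{j,k})\Bigr)^{1/2}\leq CJe^{-2^{j-1}}.
$$
Since $V_j\leq4J$, we get $\|V_j\|_{\mathrm{L}^q}\leq CJe^{-2^{j-1}/q}$, and so
\begin{equation}\label{series}
\Bigl\|\sum_{j\geq0}2^{(j+1)s}V_j\Bigr\|_{\mathrm{L}^q}\leq Cq^sJ.
\end{equation}

\medskip\noindent
\textbf{Step 4: }Observe that $(2^k\vol P)^s=(2^k\nu(P))^sa(P)$. A maximal $k$-empty cube with $2^j<2^k\nu(P)\leq2^{j+1}$ belongs to some $\gamma\in\Gamma_{k-j}$. It is the only maximal $k$-empty cube in that chain, and it forces $K_\gamma$ to be $k$-empty. Consequently, for every measurable $A\subset\I$ and all integers $j_0,k\geq0$,
$$
\int_A\bigl(2^k\vol P_k(x)\bigr)^s\,\mathrm{d}x\leq2^{j_0s}\int_Ag+\sum_{j\geq j_0}2^{(j+1)s}V_j.
$$
The right side does not depend on $k$, and the series converges almost surely by \eqref{series}. Taking $j_0$ large and then $\vol(A)$ small, we obtain the first assertion from \eqref{todyadic}. Taking $j_0=0$ and $A=\I$ gives the second.
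\end{proof}

\section{Upper bound}\label{Upper}

In this section $D$ is a set as in Property $\mathfrak{P}_0$, and $\X\subset D$ is any finite set with at least three points. We first show that the points of $\X$ that border a connected set can be joined at a price that involves only the holes near that set.

\begin{lem}\label{skeleton}
Let $S\subset D$ be nonempty, compact and connected. Let $\Y$ consist of all the points of $\X$ that are nearest in $\X$ to some point of $S$. For $0<\eta\leq\diam D$, put
$$
\rho(x):=\max\{\dist(x,\X),\eta\}\qquad\text{and}\qquad S^*:=\{x\in D:\dist(x,S)\leq\rho(x)\}.
$$
Then
$$
\MST(\Y)\leq C\int_{S^*}\rho^{p-d}.
$$
\end{lem}
\begin{proof}
Finitely many balls $B(x,\rho(x)/6)$ with $x\in S$ cover $S$. By the Vitali covering lemma, we can select disjoint ones $B(x_j,\rho_j/6)$, where $\rho_j:=\rho(x_j)$, such that the sets $U_j:=S\cap B(x_j,\rho_j/2)$ cover $S$.

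Let $\Y_j$ be the set of points of $\X$ that are nearest to some point of $U_j$. Then $\Y=\bigcup_j\Y_j$. Since $\rho$ is $1$-Lipschitz, $\Y_j$ lies within distance $2\rho_j$ of $x_j$. By Lemma \ref{peano}, it has a spanning path of cost at most $C\rho_j^p$. If $U_i$ meets $U_j$, then $\Y_i$ meets $\Y_j$. The sets $U_j$ are relatively open and $S$ is connected, so the union of these paths is a connected graph on $\Y$. Hence $\MST(\Y)\leq C\sum_j\rho_j^p$.

On $D\cap B(x_j,\rho_j/6)$ we have $\rho\geq5\rho_j/6$. So this set is contained in $S^*$, and by \eqref{thick} the integral of $\rho^{p-d}$ over it is at least $\rho_j^p/C$. These sets are disjoint, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maximal}]
Apply Lemma \ref{skeleton} with $S=D$, so that $\Y=\X$, and let $\eta\to0$. Together with Lemma \ref{cube}, this gives
$$
L(\X)\leq C\,\MST(\X)\leq C\int_D\dist(x,\X)^{p-d}\,\mathrm{d}x.
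$$
The theorem now follows from Proposition \ref{UI}.
\end{proof}

Next we glue rooted graphs together. Fix $0<\delta<1/10$. The \emph{depth} of a point of a cube is its distance to the boundary of that cube.

\begin{dfn}\label{regular}
A cube $Q$ of side $\ell$ is \emph{$\delta$-regular} for $\X$ if
\begin{itemize}
\item[(i)] every point of $Q$ is within distance $\delta^2\ell$ of $\X\cap Q$, and
\item[(ii)] some optimal rooted graph in $Q$ has no edge or stub longer than $\delta^2\ell$.
\end{itemize}
The \emph{core} of $Q$ is the set of its points of depth greater than $3\delta\ell$.
\end{dfn}

\begin{prop}\label{glue}
Let $\mathcal{F}$ be a family of disjoint $\delta$-regular cubes of side $\ell$ contained in $D$, and let $A$ be the complement in $D$ of their cores. Then
$$
L(\X)\leq(1+C\delta)\sum_{Q\in\mathcal{F}}R(\X,Q)+C\int_A\dist(x,\X)^{p-d}\,\mathrm{d}x.
$$
\end{prop}

\begin{proof}
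For each $Q\in\mathcal{F}$, fix a rooted graph $G_Q$ as in (ii).

\medskip\noindent
\textbf{Step 1: }We choose where to cut $G_Q$ by averaging, as in De Giorgi's slicing method (see \cite{DalMaso}). For $u\in[\delta\ell,2\delta\ell]$, let $e_Q(u)$ be the total cost of the edges of $G_Q$ that have an end whose depth lies in $[u-\delta^2\ell,u+\delta^2\ell]$. Each edge is counted for a set of values of $u$ of measure at most $4\delta^2\ell$. So there is $u_Q\in[\delta\ell,2\delta\ell]$ such that
\begin{equation}\label{slice}
e_Q(u_Q)\leq4\delta\,R(\X,Q).
\end{equation}
Let $Q'$ be the open cube formed by the points of $Q$ of depth greater than $u_Q$, and put $S:=D\setminus\bigcup_{Q\in\mathcal{F}}Q'$.

The set $S$ is compact, and we claim that it is connected. Each $\partial Q'$ lies in $S$, and it is connected because $d\geq2$. Suppose that $S$ were split into two disjoint nonempty closed sets. Adding each $Q'$ to the part that contains its boundary would then disconnect $D$, which is impossible.

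\medskip\noindent
\textbf{Step 2: }Apply Lemma \ref{skeleton} to $S$, with $\eta\leq\delta^2\ell$. A point $x$ of a core satisfies $\rho(x)\leq\delta^2\ell<\dist(x,S)$, so $S^*\subset A$. Letting $\eta\to0$, we obtain
\begin{equation}\label{treeY}
\MST(\Y)\leq C\int_A\dist(x,\X)^{p-d}\,\mathrm{d}x.
\end{equation}

Clearly $\X\cap S\subset\Y$. In the other direction, every $y\in\Y\cap Q'$ has depth at most $u_Q+\delta^2\ell$. Indeed, $y$ is nearest to some $x\in S$. The segment $[x,y]$ meets $\partial Q'$ at a point $x'$, and $y$ is also nearest to $x'$. So $|y-x'|\leq\delta^2\ell$ by (i).

\medskip\noindent
\textbf{Step 3: }Let $G$ be the graph on $\X$ that consists of those edges of the graphs $G_Q$ that have no end in $\Y$. Let $\Z$ consist of $\Y$ together with all the neighbors of points of $\Y$ in the graphs $G_Q$.

The points of $\Y$ are isolated in $G$. Any other point lies in some $Q'$, and by (ii) it is too deep to carry a stub of $G_Q$. We therefore have the following description of $G$.
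\begin{itemize}
\item For $\TSP$, it is a union of disjoint paths, and $\Z$ is exactly the set of points of degree less than two.
\item For $\MM$, it is a matching, and $\Z$ is exactly the set of unmatched points.
\item For $\MST$, each of its components meets $\Z$, since in $G_Q$ every point is connected to a point with a stub, and that point lies in $\Y$.
\end{itemize}
In each case Lemma \ref{patch} gives
\begin{equation}\label{patched}
L(\X)\leq\sum_{Q\in\mathcal{F}}R(\X,Q)+C\,\MST(\Z).
\end{equation}

Each $z\in\Z\setminus\Y$ is joined to some $y\in\Y$ by an edge of some $G_Q$. The depth of $z$ exceeds $u_Q$, so by (ii) the depth of $y$ exceeds $u_Q-\delta^2\ell$. By Step 2, the depth of $y$ is at most $u_Q+\delta^2\ell$. Hence the edge $yz$ is counted in $e_Q(u_Q)$, and
$$
\MST(\Z)\leq\MST(\Y)+\sum_{Q\in\mathcal{F}}e_Q(u_Q).
$$
Combining this with \eqref{slice}, \eqref{treeY} and \eqref{patched} proves the proposition.
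\end{proof}

\section{Existence of the limit}\label{Limit}

Theorems \ref{lower} and \ref{maximal}, applied to the uniform law on the unit cube, show that $\beta<+\infty$. We use this to exclude long edges from optimal rooted graphs.

\begin{lem}\label{likely}
Let $\pi_\delta(\lambda)$ be the probability that $\I$ is not $\delta$-regular for $\Pi_\lambda$. Then $\pi_\delta(\lambda)\to0$ as $\lambda\to\infty$.
\end{lem}
\begin{proof}
Choose an integer $m$ such that $\sqrt d/m<\delta^2$ and $2m^{-p}\leq\delta^{2p}/2$. Divide $\I$ into $m^d$ equal cubes $Q_i$. Condition (i) holds whenever all these cubes are occupied, and the probability of this event tends to one.

Suppose that (ii) fails. Then an optimal rooted graph has an edge or a stub longer than $\delta^2$. When we restrict the graph to the cubes $Q_i$, this edge or stub is replaced by at most two stubs of length at most $1/m$. So \eqref{super} improves to
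$$
R(\Pi_\lambda,\I)\geq\sum_iR(\Pi_\lambda,Q_i)+\tfrac12\delta^{2p}\,\mathbf{1}\{\text{(ii) fails}\}.
$$
Taking expectations and scaling, we get
$$
\tfrac12\delta^{2p}\,\mathbb{P}\bigl(\text{(ii) fails}\bigr)\leq\lambda^{-s}\bigl(b(\lambda)-b(\lambda m^{-d})\bigr).
$$
The right side tends to zero by Lemma \ref{fekete}, since $s\geq0$ and $\beta$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{lower}, we may assume that $I<+\infty$, and we only have to bound the upper limit.

Fix $\delta$ and $t$. Let $\mathcal{F}_n$ be the family of grid cubes of side $\ell_n=(t/n)^{1/d}$ that lie in $D$ and are $\delta$-regular for $\X_n$. Let $A_n$ be the complement in $D$ of their cores. Since $\partial D$ is compact and null, the total volume of the grid cubes that meet it tends to zero. The core misses at most a fraction $6d\delta$ of its cube. So Lemma \ref{average}, applied to the indicator of irregularity, gives almost surely
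$$
\limsup_{n\to\infty}\vol(A_n)\leq6d\delta\vol(D)+\int_D\pi_\delta\bigl(tf(x)\bigr)\,\mathrm{d}x.
$$
By $\mathfrak{P}_1$, Lemma \ref{likely} and bounded convergence, we can choose $t$ so large that the right side is less than $7d\delta\vol(D)$.

By \eqref{scaling}, \eqref{rootedlimit} and the inequality $b\leq\beta$, we also have almost surely
$$
\limsup_{n\to\infty}n^s\sum_{Q\in\mathcal{F}_n}R(\X_n,Q)\leq\beta I.
$$
Proposition \ref{glue} now yields, almost surely,
$$
\limsup_{n\to\infty}n^sL(\X_n)\leq(1+C\delta)\beta I+C\,\omega\bigl(7d\delta\vol(D)\bigr).
$$
Let $\delta\to0$ along a sequence. By Proposition \ref{UI}, the right side tends to $\beta I$, which proves the almost sure convergence. Convergence in $\mathrm{L}^q$ follows from Theorem \ref{maximal} by dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
By Theorem \ref{main}, the total mass of $\kappa_n$ converges almost surely to $\beta I$. Together with \eqref{open}, this gives weak convergence by the portmanteau theorem.
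\end{proof}

\section{Appendix}

The first two lemmas are known, and their short proofs are recalled for the reader's convenience.

\begin{lem}\label{peano}
Every finite subset of a cube of side $\ell$ has a spanning path of cost at most $C\ell^p$.
\end{lem}
\begin{proof}
We may take $\ell=1$. There is a surjection $\sigma:[0,1]\to[0,1]^d$ such that $|\sigma(u)-\sigma(v)|^d\leq C|u-v|$ for all $u$ and $v$; see \cite{Milne}. Choose one preimage for each point, and visit the points in the order of these preimages $u_1\leq u_2\leq\cdots$. Since $p\geq d$, the cost is at most $C\sum_i(u_{i+1}-u_i)^{p/d}\leq C$.
\end{proof}

The next construction is due to Sekanina \cite{Sekanina}. Its use for costs that violate the triangle inequality appears in \cite{AB} and \cite{dB}.

\begin{lem}\label{cube}
Every nonempty finite set $\Z$ has an ordering $z_1,\dots,z_m$ such that, with $z_{m+1}:=z_1$,
$$
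\sum_{i=1}^m|z_{i+1}-z_i|^p\leq2\cdot3^{p-1}\,\MST(\Z).
$$
\end{lem}
\begin{proof}
Root a minimal spanning tree and walk around it in depth-first order, so that each edge is used twice. Record a vertex of an even generation at its first visit, and a vertex of an odd generation at its last visit. An unrecorded visit to an odd vertex is followed by the first visit to one of its children, which is recorded. Since parities alternate, consecutive records are at most three steps apart, and the same holds between the last record and the return to the root. Now use $(u+v+w)^p\leq3^{p-1}(u^p+v^p+w^p)$.
\end{proof}

The last lemma replaces the shortcutting used for $p=1$, for instance in Karp's partitioning scheme \cite{Karp}. Each of its new edges skips only a bounded number of points.

\begin{lem}\label{patch}
Let $G$ be a graph on a set $\X$ of at least three points, and let $\Z\subset\X$ be nonempty. Assume the following.
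\begin{itemize}
\item For $L=\TSP$, the graph $G$ is a union of disjoint paths, possibly single points, and $\Z$ is the set of their ends.
\item For $L=\MM$, the graph $G$ is a matching, and $\Z$ is the set of unmatched points.
\item For $L=\MST$, every component of $G$ meets $\Z$.
\end{itemize}
Then $L(\X)\leq\cost(G)+C\,\MST(\Z)$.
\end{lem}
\begin{proof}
For $\MST$, add a minimal spanning tree of $\Z$. For $\MM$, add the edges $z_1z_2,z_3z_4,\dots$ of the ordering given by Lemma \ref{cube}.

For $\TSP$, list $\Z$ in this ordering, and write each isolated point twice in succession. We obtain a list with positions $1,\dots,2r$, where $r$ is the number of paths. The paths define a perfect matching $M_0$ of these positions. For any perfect matching $M$ of the positions, $M_0\cup M$ is a union of cycles. If it is a single cycle, then $G$ and $M$ together form a tour of $\X$. If two edges $ab$ and $cd$ of $M$ lie on different cycles, then replacing them by $ac$ and $bd$ merges these cycles. We call this a switch.

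Start with $M=\{\{1,2\},\{3,4\},\dots\}$, and make two passes. In the first pass, consider each complete block $4i+1,\dots,4i+4$. If its two edges lie on different cycles, switch them to $\{4i+1,4i+3\}$ and $\{4i+2,4i+4\}$. Afterwards each complete block lies on one cycle, and its first and last positions belong to different edges of $M$.

In the second pass, consider each pair of positions $4i$ and $4i+1$. If they lie on different cycles, switch the two edges of $M$ that contain them. No edge takes part in two switches of this pass. At the end there is a single cycle, and every edge of $M$ joins positions that differ by at most $5$.

Each gap between consecutive positions is spanned by at most five edges of $M$. By convexity and Lemma \ref{cube}, the cost of $M$ is therefore at most $5^p\cdot2\cdot3^{p-1}\,\MST(\Z)$.
\end{proof}

\end{document}
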